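# Removal of the Tollmien–Schlichting Band by Arbitrarily Weak Viscosity Contrasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations show that a ten percent viscosity contrast at the critical layer can raise the instability threshold of channel flow about fivefold. We prove that at high Reynolds number a wall layer of arbitrarily small contrast $\eta$ does much more. In plane Poiseuille flow it moves the upper edge of the unstable band from $k\sim\mathrm{Re}^{-1/11}$ to $k\lesssim\eta^{-2/7}\mathrm{Re}^{-1/7}$. In a fixed, suitably skewed flow it removes the band altogether, at any prescribed large Re and over a range of Re of any prescribed ratio. The contrast required does not grow with Re. For the skewed flow, only waves whose length is at least of order Re channel widths are left undecided, and their growth rate is $O(1/\mathrm{Re})$.

---

An additive, or mild heating of the walls, can change the stability of a flow out of all proportion to the change in its viscosity. With polymer drag reduction in mind, Govindarajan, L'vov and Procaccia [1] traced this sensitivity to the production of disturbance energy at the critical layer. For a 10% contrast they computed a rise of the Poiseuille threshold from 5772 to 88000 for one mode, and to 31000 for all modes. Related work treats heated walls, miscible layers and transient growth [2–6]. As far as we know, the published evidence for such stabilization is numerical or formal, and does not say how much contrast is needed as Re grows. The rigorous theory of the unstable band [7–9] concerns constant viscosity.

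In this Letter we prove that a contrast independent of Re suffices, and that the part of it which must be tuned to Re can be arbitrarily small. That curvature at the critical layer damps a wave is classical [10]. Skewed profiles have been found to be more stable [11], and unequal wall layers appear in the asymptotics of Poiseuille–Couette flow [12]. The new ingredient is to choose the wall shears and wall stresses separately. One wall then damps the other at low wavenumbers, while at higher wavenumbers its own production is too weak to overcome a slight viscosity gradient.

We keep the model of [1]. The viscosity is a prescribed function $\mu(y)$, and disturbances are two-dimensional and proportional to $e^{ik(x-ct)}$, $k>0$. The walls are at $y=0,1$. With $\epsilon=1/(k\,\mathrm{Re})$, $\omega=\phi''-k^2\phi$ and $\tau=\mu\omega$, the modified Orr–Sommerfeld equation is

$$
\mathcal L\phi\equiv(U-c)\omega+h\phi+i\epsilon(\tau''-k^2\tau)=0,\qquad h=-U''+2i\epsilon k^2\mu'',\tag{1}
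$$

with $\phi=\phi'=0$ at both walls. We call a mode *undamped* if $\operatorname{Im}c\ge0$.

A *base flow* is a real analytic $U_0$ on $[0,1]$ that vanishes at the walls and has $U_0''<0$. If its maximum is at $y_0$, it is driven by a unit pressure gradient in a fluid of viscosity $\mu_0=(y_0-y)/U_0'$. Its wall stresses are $\sigma_1=y_0$ and $\sigma_2=1-y_0$. We write $s_1,s_2$ for the wall values of $|U_0'|$, and set $r=s_2/s_1$ and $I=\int_0^1U_0^2\,dy$. Poiseuille flow is $U_0=y(1-y)/2$, $\mu_0=1$.

For $0<L<L'$ we add a *layer of contrast* $\eta$ by putting

$$
U=\Phi(U_0),\quad \mu=\frac{\mu_0}{\Phi'(U_0)},\quad \Phi(0)=0,\quad \Phi'(x)=\Big(\frac{x+L'}{x+L}\Big)^{a},\quad a=\frac{\eta}{\ln(L'/L)}.\tag{2}
$$

Since $\mu U'=y_0-y$, this is an exact laminar flow with the same pressure gradient. The ratio $\mu/\mu_0$ lies in $[e^{-\eta},1]$ and approaches 1 where $U_0\gg L'$. The gradient of the layer is measured by

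$$
\alpha(x)=-\frac{x\Phi''(x)}{\Phi'(x)}=\frac{a\,x\,(L'-L)}{(x+L)(x+L')}.\tag{3}
$$

There are absolute positive constants $\eta_0,\kappa_0,C_0,C_1,C_2$ such that the following hold for $0<\eta\le\eta_0$.

**(A)** *Give Poiseuille flow the layer with $L=C_1\eta^{-4/7}\mathrm{Re}^{-2/7}$ and $L'=2L$. For all sufficiently large Re, every undamped even mode satisfies*

$$
C_2^{-1}\,\mathrm{Re}^{-1/7}\le k\le C_2\,\eta^{-2/7}\,\mathrm{Re}^{-1/7}.
$$

**(B)** *Let $T\ge1$, and let the base flow satisfy*

$$
r\le\kappa_0\eta/\ln(2T),\qquad r^4\sigma_2/\sigma_1\ge C_0.\tag{4}
$$

*Put $c_*(\mathrm{Re})=(\sigma_2s_2\sqrt{I/s_1}/\mathrm{Re})^{2/7}$. There is a constant $C_*$ such that, for every $R\ge C_*$, the layer with $L=c_*(R)$ and $L'=2c_*(R/T)$ leaves no undamped mode with $k\ge C_*/\mathrm{Re}$ at any $\mathrm{Re}\in[R/T,R]$. Any remaining growth rate is $O(1/\mathrm{Re})$. Without the layer, the same base flow has at every large Re a mode with $k$ of order $\mathrm{Re}^{-1/7}$ and growth rate of order $\mathrm{Re}^{-3/7}$.*

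In the neat fluid the band extends to $k\sim\mathrm{Re}^{-1/11}$ [9], so (A) reduces the ratio of its edges from $\mathrm{Re}^{4/77}$ to a constant. Conditions (4) can be met for every $\eta$ and $T$. Indeed,

$$
U_0=1-(1-y)^n-\beta y^n-(1-\beta)y,\qquad 0<\beta<1,
$$

has $r\to\beta$ and $y_0\to0$ as $n\to\infty$. In a periodic channel shorter than $2\pi\,\mathrm{Re}/C_*$, (B) gives complete two-dimensional linear stability.

We turn to the proofs. The symbols $C,\kappa,\lesssim,\asymp,O$ involve only absolute positive constants. A star allows dependence on the base flow and on $\eta$. Multiplying (1) by $\bar\phi$ and integrating gives

$$
c\!\int(|\phi'|^2+k^2|\phi|^2)=\int U(|\phi'|^2+k^2|\phi|^2)-\int U'\phi\bar\phi'-i\epsilon\!\int\mu\,(|\phi''+k^2\phi|^2+4k^2|\phi'|^2).\tag{5}
$$

The last integral dominates $\int(|\phi''|^2+k^2|\phi'|^2+k^4|\phi|^2)$. Hence $|c|$, $\epsilon$ and $\epsilon k^3$, and so also $\epsilon k^2$, are $O_*(1)$ for undamped modes. This gives the bound on the remaining growth rates in (B).

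If a stability assertion above failed, it would fail along a sequence with $\mathrm{Re}\to\infty$ and $L'\to0$. We work along such a sequence and pass to subsequences freely. We assume $\epsilon\to0$, except in one paragraph of the proof of (A).

Near wall $j$ we use *wall units*. Here $y$ is the distance from that wall, $U$ and $c$ are divided by $s_j$, $\mu$ is divided by $\sigma_j/s_j$, and $\epsilon$ becomes $\epsilon\sigma_j/s_j^2$. Equation (1) keeps its form. The viscous scale $\delta=\epsilon^{1/3}$ corresponds, in the original units, to the speed

$$
\delta_j=(\epsilon\sigma_js_j)^{1/3}.
$$

When $x$ has nonnegative real part, $|\ln\Phi'(x)|=|a\int_L^{L'}dx'/(x+x')|\le\eta$. Cauchy's estimates therefore give a $t_0>0$, depending only on $U_0$ and $\eta$, such that in wall units

$$
|U'-1|+|\mu-1|+\sum_{n=1}^3\big(|y^nU^{(n+1)}|+|y^n\mu^{(n)}|\big)\lesssim\eta\qquad(|y|\le t_0,\ |\arg y|\le\pi/6).\tag{6}
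$$

Away from the walls, $U$ and $\mu$ converge to $U_0$ and $\mu_0$ with all derivatives.

Since the coefficients are analytic, we may move (1) to a complex contour $\Gamma$, as in [10,13]. We take a fixed smooth graph over $[0,1]$, inclined by at most $\pi/6$, lying below the axis to the left of $y_0$ and above it to the right. It is straight near $y_0$, where it crosses the axis at angle $\pi/6$. In the coordinate of each wall it begins with the segment $y=te^{-i\pi/6}$, $t\le t_0$.

Reducing $t_0$ if needed, we keep $\Gamma$ so close to the axis that $\arg\mu$ is small and $-\pi/2<\arg U<0$ between the two. From now on $t$ is arclength, primes are $y$-derivatives along $\Gamma$, and norms are those of $L^2(dt)$.

The first step is an estimate at one wall, uniform in $k\ge0$ and $\operatorname{Im}c\ge0$. In wall units put

$$
\rho=|c|+\delta+\epsilon k^2,\qquad \ell=(\epsilon/\rho)^{1/2},\qquad m=t+\ell,
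$$

so that $\ell\le\delta\le\rho$ and $k\ell\le1$. Let smooth functions $\phi,\tau$ vanish near $t_0$ and satisfy $\phi(0)=\phi'(0)=0$ and

$$
\phi''-k^2\phi=\tau/\mu+g,\qquad (U-c)\tau/\mu+h\phi+i\epsilon(\tau''-k^2\tau)=f.\tag{7}
$$

We claim that

$$
\|m\tau\|+\|m\phi/t^2\|+\|\phi'\|+k\|\phi\|\lesssim\|mg\|+\|mf/(t+\rho)\|.\tag{8}
$$

Let $\mathcal T=y-c+i\epsilon(\partial_y^2-k^2)$ on the whole ray, and let $v$ decay rapidly, with $v(0)=0$. Multiply $i\mathcal Tv$ by $w\bar v$, where $w=(t+M\ell)^2/(t+M\rho)$, and integrate. The resulting coefficients are $te^{i\pi/3}$, $-ic$, $\epsilon k^2$ and $\epsilon e^{i\pi/3}$. Rotate them by $e^{i\pi/12}$ if $\arg c\le\pi/2$, and by $e^{-i\pi/4}$ otherwise. All their arguments then lie in $[-5\pi/12,5\pi/12]$. Since $|w_t|\le3w/(M\ell)$,

$$
\int w\big[(t+|c|+\epsilon k^2)|v|^2+\epsilon|v'|^2\big]\lesssim\int w|v||\mathcal Tv|+\frac{\sqrt{\epsilon\rho}}{M}\int w|v||v'|.
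$$

Apply $\delta\int|u|^2\lesssim\int(t|u|^2+\epsilon|u'|^2)$ to $u=w^{1/2}v$, and fix a large absolute $M$. This gives

$$
\|mv\|\lesssim\|m\mathcal Tv/(t+\rho)\|.\tag{9}
$$

For the no-slip condition we use a known result ([14]; [15], Lemmas 8.1 and 8.2). For $\operatorname{Im}z\le0$, the function $A(z)=\int_{e^{i\pi/6}z}^\infty\mathrm{Ai}$ has no zeros, $|A'/A|\lesssim(1+|z|)^{1/2}$, and the real part of $A'/A$ is at most $-\kappa(1+|z|)^{1/2}$.

With $z=-(c+i\epsilon k^2)/\delta$, the decaying solution of $\mathcal Tv=0$ is $A'(z+y/\delta)$. For real $y\ge0$ we have $|z+y/\delta|\ge(k\delta)^2$, so $|A(z+y/\delta)|\le|A(z)|e^{-\kappa ky}$. Integration by parts then yields

$$
\Big|\int_0^\infty A'(z+y/\delta)e^{-ky}dy\Big|\ge\frac{\kappa\,\delta|A(z)|}{1+\kappa}\gtrsim\ell|A'(z)|.
$$

The path can be rotated to our ray. There the solution is a multiple of $\mathrm{Ai}(X+t/\delta)$ with $|\arg X|\le5\pi/6$. In this sector $|\mathrm{Ai}(X)|\asymp(1+|X|)^{-1/4}|\exp(-\frac23X^{3/2})|$. Thus there is a solution $\tau_A$ with

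$$
\int\tau_Ae^{-ky}dy=1,\qquad\tau_A(0)\ne0,\qquad|\tau_A|\lesssim\ell^{-1}e^{-\kappa t/\ell}.\tag{10}
$$

Write $\tau=v+B\tau_A$ with $v(0)=0$. The conditions on $\phi$ imply $\int(\tau/\mu+g)e^{-ky}dy=0$, so

$$
|B|\lesssim\ell^{-1/2}(\|mv\|+\eta\|m\tau\|+\|mg\|).
$$

Also $\|m\tau_A\|\lesssim\ell^{1/2}$, and (6) gives $|\mathcal T\tau-f|\lesssim\eta(t+\rho)(|\tau|+|\phi|/t^2)$.

Finally, multiply the first equation of (7) by $\bar\phi$. Hardy's inequality gives $\|\phi'\|+k\|\phi\|\lesssim\|t(\tau/\mu+g)\|$. Since $k\ell\le1$, that equation also bounds $\ell\|\phi''\|$ by $C(\|m\tau\|+\|mg\|)$. Hardy's inequality again gives the same bound for $\|m\phi/t^2\|$. Combining these estimates with (9), and absorbing the $O(\eta)$ terms, proves (8).

The second step shows that only long, slow waves can be undamped. To cover the instability assertion in (B) as well, we consider $\mathcal L\phi=\lambda f_0$ with no-slip conditions. Here $f_0$ is a fixed smooth function with $\int_\Gamma f_0\,dy=1$, supported strictly between the first wall segment and $y_0$. We allow two cases:

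- $\lambda=0$ and $\phi$ is an undamped mode;
- the *forced case*, in which $\Phi(x)=x$, $k^7\mathrm{Re}$ is fixed, $\operatorname{Im}c\ge0$ and $c/k^2$ is bounded.

We normalize by $\|\phi\|+|\lambda|=1$.

Let $p$ be the distance along $\Gamma$ from $y_0$. Let $\chi$ vanish within $t_0/8$ of the walls and equal 1 beyond $t_0/4$. Let $\chi_0$ be supported in the central segment and equal 1 near $y_0$. Multiply the equation by $\chi^2\bar\omega$, integrate, and take the imaginary part. Three terms have the same sign.

- On the support of $\chi$ we have $-\operatorname{Im}(U-c)\gtrsim_*p^2$.
- The leading viscous term is $-i\epsilon\int\chi^2\mu(e^{-2i\theta}|\omega'|^2+k^2|\omega|^2)$, where $|\theta|\le\pi/6$ is the inclination of $\Gamma$.
- We have $\chi^2h=|U''(y_0)|\chi_0^2+O_*(p+\epsilon k^2)\chi$, and

$$
\int\chi_0^2\phi\bar\omega\,dt=-e^{i\pi/3}\|\chi_0\phi'\|^2-k^2\|\chi_0\phi\|^2+O_*(\|\phi\|\|\chi_0\phi'\|).
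$$

Young's inequality therefore gives

$$
\|\chi p\omega\|+\|\chi_0\phi'\|+\sqrt\epsilon\,\|\chi\omega'\|\lesssim_*1+\sqrt\epsilon\,\|\omega\|_{\operatorname{supp}\chi}.
$$

Away from the walls and from $y_0$, the equation $\phi''-k^2\phi=\omega$ now bounds $\phi'$.

At each wall apply (8) to $\chi_1(\phi,\tau)$, where $\chi_1=1$ for $t\le t_0/2$ and $\chi_1=0$ near $t_0$. The errors $g=2\chi_1'\phi'+\chi_1''\phi$ and $f=i\epsilon(2\chi_1'\tau'+\chi_1''\tau)$ have just been bounded. Thus

$$
E\equiv\|\phi'\|+\|\chi p\omega\|+\sqrt\epsilon\,\|\chi\omega'\|+\sum_{\rm walls}\big(\|m\tau\|+\|m\phi/t^2\|+k\|\phi\|\big)_{t\le t_0/2}\tag{11}
$$

satisfies $E\lesssim_*1+\sqrt\epsilon\,\|\omega\|_{\operatorname{supp}\chi}$. The inequality $\|v\|^2\le2\|pv\|\|v'\|$, applied to $v=\chi\omega$, bounds the last term by $O_*(\epsilon^{1/4}E)$. Hence $E\lesssim_*1$.

Multiplying $\phi''-k^2\phi=\omega$ by $\chi^2p^2\bar\phi$ and using (11) gives $k\|p\phi\|\lesssim_*1$. Then $\|\phi\|^2\le2\|p\phi\|\|\phi'\|\lesssim_*1/k$, so $k$ is bounded when $\lambda=0$.

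Along a subsequence, $k$, $c$ and $\lambda$ converge, and $\phi$ converges uniformly to a function in $H_0^1(\Gamma)$. For $\lambda=0$ the limit is a nonzero solution of Rayleigh's equation for $U_0$. It continues to the real interval, except at points where $U_0=c$. Rayleigh's inflection theorem excludes $\operatorname{Im}c>0$. For real $c$ put $\psi=\phi/(U_0-c)$. Then

$$
\int(U_0-c)^2(|\psi'|^2+k^2|\psi|^2)\,dy=0\tag{12}
$$

on any real interval where $\psi$ is regular and $\phi$ vanishes at both ends.

- If $c$ is outside the range of $U_0$, (12) gives $\phi=0$.
- If $0<c<U_0(y_0)$, the Reynolds stress $\operatorname{Im}\phi'\bar\phi$ vanishes at the walls. It changes only by jumps $\pi U_0''|\phi|^2/|U_0'|$ at the two critical points [10]. So $\phi$ vanishes, and is analytic, at both. Applying (12) between a wall and a critical point gives $\phi=0$.
- If $c=U_0(y_0)$, the Frobenius exponents at $y_0$ are $2$ and $-1$, and $H^1$ selects the first. Then (12) gives $\phi=0$ on each side.
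- If $c=0$, the solution vanishing at a wall is analytic there, and (12) gives $k=0$ and $\phi\propto U_0$.

In the forced case the limit satisfies $(U_0\phi'-U_0'\phi)'=\lambda f_0$. The bracket is constant near each wall, and the constant is zero because $\phi$ vanishes there. So $\lambda=0$ and again $\phi\propto U_0$.

In both cases, therefore, $k,c,\lambda\to0$. We renormalize by $\phi(y_0)=U(y_0)-c$, so that $\phi\to U_0$.

Away from the walls we now have $|U-c|\gtrsim_*1$. Multiply the equation by $ie^{-i\pi/12}\xi^2\bar\tau$, with $\xi$ an interior cutoff. The real part gives $\|\xi\tau\|+\sqrt\epsilon\|\xi\tau'\|\lesssim_*1+\sqrt\epsilon\|\tau\|_{\operatorname{supp}\xi}\lesssim_*1$. Differentiating and repeating shows that all derivatives of $\phi$ are bounded away from the walls.

The third step computes what each half of the channel contributes. Define

$$
N_j=U(y_0)^2\,\phi'(y_0)/\phi(y_0),
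$$

with the derivative directed away from wall $j$. Then $N_1+N_2=0$, and $\operatorname{Im}N_j$ measures the Reynolds stress that side $j$ delivers to $y_0$. We also need the classical function of Tietjens [10], in the form

$$
\zeta(z)=e^{-i\pi/6}\,\mathrm{Ai}'(X)\Big/\int_X^\infty\mathrm{Ai},\qquad X=-e^{i\pi/6}z.
$$

For $\operatorname{Im}z\ge0$ it is analytic, and it is nonzero because the zeros of $\mathrm{Ai}'$ are negative. Moreover,

$$
\zeta(z)=z-e^{i\pi/4}z^{-1/2}(1+o(1))\quad(z\to\infty),\qquad\operatorname{Im}\zeta(0)=\tfrac32|\mathrm{Ai}'(0)|>0.\tag{13}
$$

Let $I_j$ be the integral of $U_0^2$ over side $j$, and put $\lambda_1=\lambda$, $\lambda_2=0$. We shall show that, in the original units,

$$
N_j=k^2I_j+\lambda_j-s_j\delta_j\,\zeta(c/\delta_j)+O(\eta)\,s_j(|c|+\delta_j).\tag{14}
$$

If $\lambda=0$ and $|c|\ge\delta_j$, we shall also show that

$$
\operatorname{Im}N_j\le-D_j+Cs_j\delta_j^{3/2}|c|^{-1/2},\qquad D_j\ge0,\qquad D_j\gtrsim s_j|c|\,\alpha(|c|)\ \text{ if }\arg c\le\tfrac\pi4.\tag{15}
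$$

The positive term in (15) is production by the wall layer, and $D_j$ is counter-production at the critical layer.

We work on one side in wall units, in which $N_j$ and $\lambda$ are divided by $s_j^2$. Since $\epsilon k^2\ll\delta$, we may take $\rho$, $\ell$, $m$ and $\tau_A$ at $k=0$. Put $\tau_0=\mu\phi''$. The equation becomes

$$
W'=k^2F+\lambda f_0,\qquad W=(U-c)\phi'-U'\phi+i\epsilon\tau_0',\tag{16}
$$

where $F=(U-c)\phi-i\epsilon[\mu''\phi-2(\mu\phi')'+k^2\mu\phi]$. By (6), (11) and Hardy's inequality, $\|m[F-(U-c)\phi]\|\lesssim_*\epsilon$. Consequently $\|mF/(t+\rho)\|\lesssim_*1$ and $\int|F-(U-c)\phi|\lesssim_*\epsilon\ell^{-1/2}\to0$. Thus

$$
W(y_0)=W(0)+k^2(I_j+o(1))+\lambda_j,\qquad N_j=(1+o(1))W(y_0)+O_*(\epsilon).\tag{17}
$$

To find $W(0)$, let $\phi_A''=\tau_A$ with $\phi_A(0)=\phi_A'(0)=0$. Then $|\phi_A|\lesssim t$, $|\phi_A'|\lesssim1$ and $|y-\phi_A|\lesssim\ell$. The expression $(y-c)\phi_A'-\phi_A+i\epsilon\tau_A'$ is constant, and its wall value is $-\delta\zeta(c/\delta)$.

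Let $\vartheta=\xi(t/\rho)(U-y)$, where now $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. The pair

$$
\phi_*=\phi_A+\vartheta,\qquad\tau_*=\tau_A+\mu\vartheta''
$$

solves (7) at $k=0$ with $g=(1-1/\mu)\tau_A$ and

$$
f=\Big[\frac{U-c}{\mu}-(y-c)\Big]\tau_A+\big[(U-c)\vartheta''-U''\phi_*\big]+i\epsilon(\mu\vartheta'')''.
$$

For $t\ge2\rho$ the second bracket equals $U''(y-c-\phi_A)$. By (6) and $\epsilon\le\rho^3$, the last two terms are $O(\eta\rho/(t+\rho))$ throughout the wall segment. The right side of (8) for this pair is therefore $O(\eta\rho^{1/2})$.

Put $q=|W(0)|+k^2+|\lambda|+\rho$. Integrate $[\phi/(U-c)]'=(W-i\epsilon\tau_0')/(U-c)^2$ from $y_0$. This shows that $\phi-\phi_*$ and its derivative are $O_*(q)$ on the support of $\chi_1'$. Applying (8) at $k=0$ to $\chi_1(\phi-\phi_*,\tau_0-\tau_*)$ gives

$$
\big(\|m(\tau_0-\tau_*)\|+\|\phi'-\phi_*'\|\big)_{t\le t_0/2}\le C\eta\rho^{1/2}+O_*(q).\tag{18}
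$$

Now average $W$ over $2\rho\le t\le3\rho$ with a smooth weight, integrating the $\tau_0'$ term by parts. Replacing $(\phi,\tau_0)$ by $(\phi_*,\tau_*)$ changes the average by at most $C\rho^{1/2}$ times (18). The starred pair gives $-\delta\zeta+O(\eta\rho)$, and on this interval $W=W(0)+o(k^2)$. Hence

$$
W(0)=-\delta\zeta(c/\delta)+O(\eta\rho)+o(\rho+k^2+|\lambda|).
$$

Insert this in (17) and use $N_1+N_2=0$. For modes this gives $k^2\lesssim_*\rho$. In the forced case that bound holds by assumption, and we get $|\lambda|\lesssim_*\rho$. So the remainder is $o(\rho)$, which proves (14). It also shows that $|W(0)|\lesssim\rho$ and that (18) is $O(\rho^{1/2})$.

For (15) we have $\rho\asymp|c|$, and we first bound the wall stress. The function $u=\phi'$ satisfies $u(0)=0$ and

$$
(U-c)u+i\epsilon(\mu u')'=W+U'\phi=O(t+\rho)\qquad(t\le t_0/2),
$$

by (16) and (18). Multiply by $e^{-\kappa t/\ell}\bar u$ and a cutoff, with $\kappa$ small, using the phases that led to (9). The derivative of the exponential is absorbed because $|c|\asymp\epsilon/\ell^2$. We obtain $\int_0^\ell(\rho|u|^2+\epsilon|\tau_0|^2)\lesssim\rho\ell$. The equation then gives $\int_0^\ell|\tau_0'|\lesssim1/\ell$, and so

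$$
|\tau_0(0)|\lesssim1/\ell.\tag{19}
$$

Next let $\psi$ solve the inviscid equation $[(U-c)^2\psi']'=k^2(U-c)^2\psi$ with $\psi(0)=0$. On the wall segment $|U-c|\gtrsim t+|c|$. Comparison with $U=y$ gives $\int_0^{y_0}(U-c)^{-2}dy=-(1+O(\eta))/c$.

If $(U-c)^2\psi'=1$ at the wall, then $\psi$ differs from $\int_0^y(U-c)^{-2}dy$ by $O_*(k^2)\sup|\psi|$. We may thus normalize by $\psi(y_0)=1$. Using $k^2\lesssim_*|c|$, we find

$$
|\psi|\lesssim1,\qquad\psi'(0)=-\frac{1+O(\eta)}{c},\qquad|\psi''|\lesssim\frac{|c|}{(t+|c|)^3}+O_*(|c|).
$$

Multiply (16) by $\psi$ and integrate from the wall to $y_0$:

$$
(U-c)^2\Big(\frac{\phi'}{\phi}-\psi'\Big)\Big|_{y_0}=-i\epsilon\big[\psi\tau_0'-\psi'\tau_0\big]_0^{y_0}-i\epsilon\!\int\psi''\tau_0\,dy+k^2\!\int\psi\,[F-(U-c)\phi]\,dy.
$$

Recall that $\epsilon=\rho\ell^2$. The terms at $y_0$ and the last integral are $o(\ell)$. The wall term is $O(\ell)$ by (19). By (18), the remaining term is $O(\epsilon\rho^{-2}+\epsilon\rho^{-3/2}\ell^{-1/2})+o(\ell)=O(\ell)$. Therefore

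$$
N_j=U(y_0)^2\psi'(y_0)+O(\ell).
$$

In the original units this error is the last term of (15).

Set $D_j=-U(y_0)^2\operatorname{Im}\psi'(y_0)$. For $\operatorname{Im}c>0$, the Rayleigh solution $\phi_R=(U-c)\psi$ continues to the real axis, where

$$
-|U(y_0)-c|^2\operatorname{Im}\psi'(y_0)=\operatorname{Im}c\int_0^{y_0}\frac{|U''|\,|\phi_R|^2}{|U-c|^2}\,dy\ge0.\tag{20}
$$

Suppose $\arg c\le\pi/4$, and let $U(y_c)$ equal the real part of $c$. For $y'\le y\le y_c$ we have $(y-y')/|U(y')-c|\lesssim1$ and $|U''(y')|\lesssim\eta/y'$. The Volterra equation

$$
\phi_R(y)=\phi_R'(0)\,y+\int_0^y(y-y')\Big(k^2+\frac{U''}{U-c}\Big)\phi_R\,dy'
$$

then gives $\phi_R=y(1+O(\eta))$ on $[0,y_c]$.

On $[y_c/2,y_c]$, (2) and (3) give $|U''|\gtrsim\alpha/|c|$, with $\alpha$ evaluated at the unscaled $|c|$. The integral of $\operatorname{Im}c/|U-c|^2$ over this interval is bounded below. Thus (20) gives the stated bound on $D_j$. Real $c$ follows by continuity, and (15) is proved.

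We can now see the mechanism behind (B). The second condition in (4) says that

$$
(s_2\delta_2/s_1\delta_1)^3=r^4\sigma_2/\sigma_1\ge C_0.
$$

Fix a small absolute $z_0$ such that $\operatorname{Im}\zeta\ge\kappa$ for $|z|\le z_0$, $\operatorname{Im}z\ge0$.

Suppose first that $|c|\le z_0\delta_2$. Then (14) gives $\operatorname{Im}N_2\le-\kappa s_2\delta_2/2$. We also have $\operatorname{Im}N_1\lesssim s_1\delta_1$, by (14) if $|c|\le\delta_1$ and by (15) otherwise. For large $C_0$ this contradicts $N_1+N_2=0$. Wall 2 absorbs more than wall 1 can produce.

Suppose next that $|c|>z_0\delta_2$. Then $|c|\ge\delta_1$, because $\delta_1\le r\delta_2$. Adding the two equations (14) gives

$$
k^2I=s_1c\,(1+O(\eta+r)).
$$

Hence $\arg c\le\pi/4$ and $(\delta_2/|c|)^3\asymp(c_*/|c|)^{7/2}$, where $c_*=c_*(\mathrm{Re})$. In particular $|c|\gtrsim c_*$. Apply (15) at both walls, using (14) instead at wall 2 if $|c|<\delta_2$. The balance $\operatorname{Im}(N_1+N_2)=0$ requires

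$$
\alpha(|c|)\lesssim r\,(c_*/|c|)^{7/4}.\tag{21}
$$

For $\mathrm{Re}\in[R/T,R]$ we have $L\le c_*\le L'/2$, so (3) gives $\alpha(|c|)\gtrsim a\,c_*/|c|$. Thus (21) implies $a\lesssim r$. Since $a\ge\eta/\ln(2T)$, this contradicts (4) for small $\kappa_0$. The stability assertion of (B) follows.

Without the layer, (6) holds for every $\eta>0$ once $t_0$ is reduced. In the forced case, (14) therefore gives

$$
\lambda=\Delta(c)+o(k^2),\qquad\Delta(c)=\sum_js_j\delta_j\zeta(c/\delta_j)-k^2I.
$$

For fixed $k^7\mathrm{Re}$, the ratio $\Delta/k^2$ is a fixed function of $c/k^2$. If $k^7\mathrm{Re}$ is large, (13) and Rouché's theorem give a zero with $\operatorname{Im}c>0$, near

$$
c_0+e^{i\pi/4}c_0^{-1/2}\,\frac{\sum_js_j\delta_j^{3/2}}{s_1+s_2},\qquad c_0=\frac{k^2I}{s_1+s_2}.
$$

Take a fixed small disc around this zero in the upper half of the $c/k^2$ plane. Suppose it contained no eigenvalue along a sequence $\mathrm{Re}\to\infty$. Then the solution of $\mathcal L\phi=f_0$ would be analytic in $c$ there. The function $\lambda/k^2$, with $\lambda=(U(y_0)-c)/\phi(y_0)$, would be analytic and free of zeros, and would converge uniformly to $\Delta/k^2$. Hurwitz's theorem forbids this. So there is a mode with growth rate of order $k^3$, that is, $\mathrm{Re}^{-3/7}$. This completes (B).

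For (A) the two walls are identical. Since $|\zeta(z)|\asymp1+|z|$, (14) gives $k^2\asymp|c|+\delta_1$, and hence $k^7\mathrm{Re}\gtrsim1$. If $|c|/\delta_1$ is below a large absolute constant, it also gives $k^7\mathrm{Re}\lesssim1$. Otherwise $k^2\asymp|c|$ and $\arg c\le\pi/4$, and (15) requires

$$
\alpha(|c|)\lesssim(\mathrm{Re}^{2/7}|c|)^{-7/4}=C_1^{-7/4}\,\eta\,(L/|c|)^{7/4}.
$$

For $|c|\ge L$, (3) gives $\alpha(|c|)\gtrsim\eta L/|c|$, a contradiction if $C_1$ is large. So $|c|<L$, which is the upper bound on $k$.

It remains to exclude even modes for which $\epsilon$ does not tend to zero. By (5) we may assume that $\epsilon$ has a positive limit, that $k\to0$, and that $\phi$, normalized by $\|\phi'\|=1$ on the real interval, is bounded in $H^2$. Since $\mu\to1$ and $U'\to U_0'$ boundedly almost everywhere, the weak form of (1) passes to the limit. We obtain a nonzero even solution for the neat fluid at $k=0$.

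We now use an argument of the type introduced by Synge [16]. The function $W$ is constant and odd about the centerline, so it vanishes, and $\phi'''=0$ at the walls. Multiplying the equation by $\bar\phi''$ and taking the imaginary part gives $\operatorname{Im}c\,\|\phi''\|^2+\epsilon\|\phi'''\|^2=0$. With the no-slip conditions this forces $\phi=0$, and (A) is proved.

These results have limits. The constants are not explicit, so we offer no number to replace 31000. Statement (A) does not remove the whole band. Statement (B) does, but its base flow carries a large viscosity variation, fixed independently of Re. We do not decide the stability of that flow for $k<C_*/\mathrm{Re}$, where any growth is as slow as viscous diffusion across the channel. We claim nothing for Reynolds numbers below the chosen window. By Squire's transformation, (B) at $\mathrm{Re}=R$ covers oblique waves only up to the angle $\arccos(1/T)$. Fluctuations of the viscosity, transient growth and nonlinear transition are outside our analysis.

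We return, in closing, to the proposal of [1] that a small viscosity gradient acts through production. Equation (15) confirms this for laminar flow and explains why so little contrast is needed. The production that must be cancelled falls like $|c|^{-7/4}$ in relative terms, so the viscosity variation needed to cancel it is summable over all scales. Skewing the flow multiplies that sum by the small ratio $r$. Whether a similar imbalance between two walls can reduce turbulent drag remains open.

---

[1] R. Govindarajan, V. S. L'vov and I. Procaccia, arXiv:nlin/0105072 (2001).

[2] D. P. Wall and S. K. Wilson, J. Fluid Mech. **323**, 107 (1996).

[3] B. T. Ranganathan and R. Govindarajan, Phys. Fluids **13**, 1 (2001).

[4] R. Govindarajan, V. S. L'vov, I. Procaccia and A. Sameen, arXiv:nlin/0205062.

[5] V. Chikkadi, A. Sameen and R. Govindarajan, arXiv:physics/0511098.

[6] A. Sharma, R. Thakur, S. Jose and R. Govindarajan, arXiv:2507.23532.

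[7] E. Grenier, Y. Guo and T. Nguyen, arXiv:1402.1395.

[8] Y. Almog and B. Helffer, arXiv:2212.12827.

[9] H. Li, Y. Wang and Z. Zhang, arXiv:2607.21265.

[10] C. C. Lin, *The Theory of Hydrodynamic Stability* (Cambridge University Press, 1955).

[11] T. S. Chen and E. M. Sparrow, Phys. Fluids **13**, 827 (1970).

[12] S. J. Cowley and F. T. Smith, J. Fluid Mech. **156**, 83 (1985).

[13] M. Jézéquel and J. Wang, arXiv:2503.22274.

[14] V. A. Romanov, Funct. Anal. Appl. **7**, 137 (1973).

[15] Q. Chen, T. Li, D. Wei and Z. Zhang, arXiv:1808.08736.

[16] J. L. Synge, Semicentennial Publ. Amer. Math. Soc. **2**, 227 (1938).
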